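# Fixed-Domain Asymptotics Under Vecchia's Approximation of a Latent Spatial Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hierarchical nearest-neighbor Gaussian process models apply Vecchia's approximation to a latent Matérn field and then add measurement error. We determine how many neighbors these models need in order to learn the microergodic parameter. We work on the flat torus of any dimension $d$, with irregular quasi-uniform sites, maximin ordering and any smoothness $\nu$. The maximum likelihood estimate and the posterior are consistent whenever the number $m$ of neighbors diverges. Both are displaced by a deterministic bias of order at most $m^{-1-2\nu/d}$. On evenly spread sites this order is attained unless $\nu$ or $\nu+d/2$ is an integer. Apart from those cases, a large fixed $m$ gives inconsistent inference at most parameter values, and efficient inference requires $m$ to grow like a power of the sample size $n$. For the exponential covariance in two dimensions, the sharp condition is $m/n^{2/9}\to\infty$.

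## I. Introduction

Spatial measurements are usually recorded with error. The standard model for observations at sites $s_1,\dots,s_n$ is

$$y_i=w(s_i)+\varepsilon_i,\qquad w\sim GP(0,\theta K),\qquad \varepsilon_i\overset{iid}{\sim}N(0,\tau^2), \tag{1}$$

where $\tau^2$ is the nugget. As in Stein (1999, Section 6.7), we take the domain to be the torus $\mathbb T=\mathbb R^d/\mathbb Z^d$ and use the periodic Matérn covariance

$$K(x)=\sum_{\xi\in2\pi\mathbb Z^d}\frac{e^{\mathrm i\xi\cdot x}}{\Lambda(\xi)},\qquad \Lambda(\xi)=(\phi^2+|\xi|^2)^{\alpha},\qquad \alpha=\nu+\frac d2, \tag{2}$$

with decay $\phi>0$ and smoothness $\nu>0$. The data vector $Y_n$ has law $N(0,\theta K_n+\tau^2I)$, where $K_n=(K(s_i-s_j))$. Direct evaluation of this likelihood takes order $n^3$ operations.

Let $S_i$ consist of the $\min(m,i-1)$ earlier sites nearest to $s_i$, with ties broken arbitrarily. The approximation of Vecchia (1988) replaces the density of the field at the sites by

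$$\prod_{i=1}^n p\big(w(s_i)\mid w(s),\ s\in S_i\big). \tag{3}$$

This is a Gaussian density with a covariance $\theta\tilde K_n$ whose inverse is sparse. The hierarchical nearest-neighbor Gaussian process of Datta et al. (2016) uses (3) as the prior for the latent field. It therefore fits the model

$$Y_n\sim N(0,\theta\tilde K_n+\tau^2I). \tag{4}$$

See Finley et al. (2019) and Katzfuss and Guinness (2021) for algorithms and variants.

Zhang, Tang and Banerjee (2024) studied Vecchia's approximation without a nugget. They gave sufficient conditions for the estimate of the microergodic parameter to have the same limit law as the exact one, and examined them on the line. They asked whether order $\log n$ neighbors suffice. They also left open higher dimensions, the nugget, and posterior consistency in models such as (4).

Bachoc and Lagnoux (2020) treat bounded conditioning sets on the line. Schäfer, Katzfuss and Owhadi (2021) and Kang et al. (2024) show that polylogarithmic $m$ suffices when the covariance is the Green function of an elliptic operator of integer order with zero boundary conditions. For (2), integer order means $\alpha\in\mathbb N$, which excludes the exponential covariance in the plane. Szabo and Zhu (2024) obtain optimal rates for the regression function with suitably chosen conditioning sets of fixed size. Estimation of $\theta$ with a nugget has been studied for the exact likelihood by Chen, Simpson and Ying (2000), Tang, Zhang and Banerjee (2021) and Li, Sun and Zhu (2022).

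The latent model raises a difficulty that is absent without noise. The score of (3) is unbiased for every $m$ (Stein, Chi and Welty, 2004), but this property is lost when $w$ is integrated out. We find the order of the resulting bias in the estimate of $\theta$. It is $m^{-1-2\nu/d}$, and it does not decrease with $n$ when $m$ is fixed. Comparing it with the sampling error shows that inference from (4) matches exact inference when $m$ is much larger than

$$m_n^*=n^{d^2/\{2(2\nu+d)^2\}}. \tag{5}$$

For $d=2$ and every non-integer $\nu\ge0.37$, we prove that this threshold is sharp.

Section II proves an expansion of the estimate and a normal approximation to the posterior, for all $d$ and $\nu$. Section III shows that the bias term does not vanish and derives the conditions on $m$. Section IV lists what remains open.

## II. Infill Asymptotics for the Latent Vecchia Approximation

### II.1 Microergodic parameters

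The function $\theta K$ is the periodization of the Matérn covariance with variance $\sigma^2$, where $\theta=(4\pi)^{d/2}\Gamma(\alpha)\sigma^2\phi^{2\nu}/\Gamma(\nu)$. The Fourier coefficients of $w$ are independent with variances $\theta/\Lambda(\xi)$. By Kakutani's theorem, for $d\le3$ two laws with the same $\nu$ are equivalent exactly when they share $\theta$, as in Zhang (2004).

The data follow (1) with parameters $(\theta_0,\phi_0,\tau_0^2)$, and $\nu$ is known. We fit the model with a fixed working value of $\phi$. This value is arbitrary if $d\le3$ and equals $\phi_0$ otherwise. Put

$$h=\{\tau_0^2/(n\theta_0)\}^{1/(2\alpha)},\qquad N=h^{-d}\asymp n^{d/(2\nu+d)},\qquad \ell_i=i^{-1/d}.$$

Noise hides the features of $w$ on scales finer than $h$, and $N$ is the effective sample size for $\theta$.

The sites may change with $n$. A set is *$b$-dense* in a region if every point of the region lies within distance $b$ of it.

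**Assumption 1.** There is $c_0>0$ such that, for all $i\le n$, the sites $s_1,\dots,s_i$ are $c_0\ell_i$-separated and $c_0^{-1}\ell_i$-dense in $\mathbb T$.

By a volume comparison, this holds for the maximin ordering (Guinness, 2018) of any quasi-uniform set of sites.

### II.2 Parameter estimation

Let $\Theta\subset(0,\infty)^2$ be a compact rectangle with $(\theta_0,\tau_0^2)$ in its interior. Let $(\tilde\theta_n,\tilde\tau_n^2)$ maximize the likelihood of (4) over $\Theta$, and let $(\hat\theta_n,\hat\tau_n^2)$ maximize the exact likelihood. Posteriors refer to a prior with a continuous positive density on $\Theta$. The exact Fisher information for $\log\theta$ is

$$I_n=\tfrac12\operatorname{tr}\big[\{\theta_0K_n(\theta_0K_n+\tau_0^2I)^{-1}\}^2\big].$$

We use the abbreviations

$$\rho=m^{1/d},\qquad \epsilon=\rho^{-\nu-d},\qquad \beta=\rho^{-2\alpha}=m^{-1-2\nu/d},\qquad\text{so that }\epsilon^2=\beta/m.$$

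**Theorem 1.** *Suppose Assumption 1 holds and $m=m_n\to\infty$ at any rate. Then $I_n\asymp N$, and the following hold.*

*(i) The pair $\big(\sqrt{I_n}(\hat\theta_n/\theta_0-1),\ \sqrt{n/2}\,(\hat\tau_n^2/\tau_0^2-1)\big)$ is asymptotically standard normal.*

*(ii) There is a bounded deterministic sequence $A_n$ such that*

$$\frac{\tilde\theta_n-\hat\theta_n}{\theta_0}=A_n\beta+o_P(\beta+N^{-1/2}),\qquad \sqrt n\,(\tilde\tau_n^2-\hat\tau_n^2)=o_P(1+\sqrt N\beta). \tag{6}$$

*(iii) The total variation distance between the posterior under (4) and $N(\tilde\theta_n,\theta_0^2/I_n)\otimes N(\tilde\tau_n^2,2\tau_0^4/n)$ tends to zero in probability.*

Part (i) is the benchmark, and is of the type obtained by Tang, Zhang and Banerjee (2021). Parts (ii) and (iii) say that the approximate posterior has the right spread but a shifted center. The proof will show that the shift comes from the sites whose conditioning sets have radius comparable to $h$. There are about $Nm$ such sites, and each contributes order $\epsilon^2$ to the mean of the score.

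The next two subsections prepare the proof. We take $\phi=\phi_0$ until its last step. Constants $c,C$ do not depend on $n$, $m$ or the site, and $n$ and $m$ are large.

### II.3 Screening

Let $\mathcal L=(\phi^2-\Delta)^\alpha$. The reproducing kernel Hilbert space $\mathcal H$ of $K$ has inner product $\langle u,v\rangle=\int u\,\mathcal Lv$ and norm $\|\cdot\|$. For $0<b\le1$ put

$$\|u\|_b^2=\|u\|^2+b^{-2\alpha}\|u\|_{L^2}^2,$$

and let $\|\cdot\|_{b,*}$ be the dual norm.

Fix a smooth $\eta:\mathbb R^d\to[0,1]$ that equals one on $B(0,1/2)$ and is supported in $B(0,1)$. For $r\le1/2$, let $\eta_{x,r}$ be the periodization of $\eta((\cdot-x)/r)$. Write $[u]_B$ for the Sobolev–Slobodeckij seminorm of order $\alpha$ on $B=B(x,r)$. The Sobolev multiplier and embedding theorems on the unit ball give, after rescaling,

$$\|\eta_{x,r}u\|+r^{-\nu}\sup_B|u|\le C\big([u]_B+r^{-\alpha}\|u\|_{L^2(B)}\big). \tag{7}$$

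They also give $\|\delta_x\|_{b,*}\le Cb^\nu$ and $\|\delta_x-\delta_y\|_{b,*}\le Cb^\nu(|x-y|/b)^c$. If a family of balls covers each point at most $p$ times, then $\sum_B[u]_B^2\le Cp\|u\|^2$.

Summing (7) over a cover gives $\int\sup_{|y'-y|\le Cb}|u(y')|^2dy\le Cb^{2\alpha}\|u\|_b^2$. Let $b\le b'\le1$. Apply this bound to the part of $u$ with frequencies above $1/b'$, and to the gradient of the remaining part. For any measurable map $\pi$ that moves points by at most $Cb$, we obtain

$$\|u-u\circ\pi\|_{L^2}\le C(b/b')\|u\|_{L^2}+Cb'^{\alpha}\|u\|. \tag{8}$$

Let $V_i\subset\mathcal H$ consist of the functions vanishing at $s_1,\dots,s_{i-1}$, and let $\mu_n$ be the empirical measure of the sites. Take $\pi$ to be a nearest-site map and $b'$ a large multiple of $b$. Together with (7), this yields the sampling inequalities (compare Narcowich, Ward and Wendland, 2005)

$$\begin{gathered}\|u\|_{\ell_i}\le C\|u\|\quad(u\in V_i),\qquad \|u\|_{L^2}^2\le C\int u^2d\mu_n+C\ell_n^{2\alpha}\|u\|^2,\\ \int u^2d\mu_n\le Cb^{2\alpha}\|u\|_b^2\quad(b\ge\ell_n).\end{gathered} \tag{9}$$

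Away from the origin, $\mathcal L$ acts on periodic functions by convolution over $\mathbb R^d$ with

$$\kappa(y)=\frac{2^{1+\alpha}}{(2\pi)^{d/2}\Gamma(-\alpha)}\Big(\frac{\phi}{|y|}\Big)^{\alpha+d/2}\mathcal K_{\alpha+d/2}(\phi|y|),$$

where $\mathcal K$ is the modified Bessel function. Hence $|\kappa(y)|+|y||\nabla\kappa(y)|\le C|y|^{-d-2\alpha}$. As $y\to0$, $|y|^{d+2\alpha}\kappa(y)$ tends to $\kappa_0=4^\alpha\Gamma(\alpha+d/2)/\{\pi^{d/2}\Gamma(-\alpha)\}$. For integer $\alpha$, both $\kappa$ and $\kappa_0$ are zero.

**Lemma 1.** *There is $c_1>0$ with the following property. Suppose $r\le1/2$ and the zeros of $v\in\mathcal H$ are $c_1r$-dense in $B(x,r/2)$. For $y\in\mathbb R^d$ put $T=r+|y-x|$. Then $|v(y)|\le CT^\nu\|v\|$, with an additional factor $\log(2T/r)$ if $\nu$ is an integer.*

*Proof.* Take $x=0$ and $q=\lfloor\nu\rfloor$. Fix a configuration in $B(0,1/2)$ that is unisolvent for polynomials of degree $q$. Choose zeros $x_j$ of $v$ within $c_1r$ of $r$ times this configuration. For small $c_1$, their Lagrange polynomials satisfy $|a_j(y)|\le C(T/r)^q$.

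Put $e(\xi)=e^{\mathrm i\xi\cdot y}-\sum_ja_j(y)e^{\mathrm i\xi\cdot x_j}$. Since $v(x_j)=0$, the Cauchy–Schwarz inequality gives $|v(y)|^2\le\|v\|^2\sum_\xi|e(\xi)|^2/\Lambda(\xi)$. By Taylor's theorem, $|e(\xi)|$ is at most $C(T|\xi|)^{q+1}$ for $|\xi|\le1/T$ and at most $C(T|\xi|)^q$ for $1/T<|\xi|\le1/r$. It is at most $C(T/r)^q$ for all $\xi$. Summing over the three ranges proves the lemma. ∎

Let $V$ be the subspace of $\mathcal H$ vanishing on a finite set, and let $\mu$ be a finite measure. Call $(V,\mu)$ *admissible at scale $b$* if $\|u\|_b^2\le C(\|u\|^2+\int u^2d\mu)$ on $V$. Its solution operator $\mathcal G$ sends a functional $f$ to the $u\in V$ satisfying

$$\langle u,v\rangle+\int uv\,d\mu=f(v)\qquad(v\in V).$$

A *Green function at scale $b$ with pole $x$* is a function $g=(I-\mathcal G_1\mathcal L)\cdots(I-\mathcal G_p\mathcal L)\mathcal G_0\delta_x$, where $0\le p\le3$ and each $\mathcal G_j$ comes from a pair admissible at scale $b$.

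Cutoff arguments for the decay of such functions are standard for integer $\alpha$ (Hangelbroek, Narcowich and Ward, 2010). For general $\alpha$ we use iterated commutators, in the manner of Beals (1977).

**Lemma 2.** *Let $g$ be a Green function at scale $b$ with pole $x$. Then $\|g\|_b\le Cb^\nu$, and the following hold.*

*(a) For every $r\ge0$, $\int_{|y-x|\ge r}|g|\,dy\le Cb^{2\alpha}(1+r/b)^{-\nu-\alpha}$. The same holds with $\mu_n$ in place of $dy$ if $b\ge\ell_n$.*

*(b) If $r\le1/2$ and $v=0$ on $B(x,r)$, then $|\langle g,v\rangle|\le Cb^\nu(b/r)^{\nu+d}\|v\|$. Moreover, as $b/r\to0$,*

$$\langle g,v\rangle=\Big(\int g\Big)\int_{\mathbb R^d}\kappa(y-x)v(y)\,dy+o\big(b^\nu(b/r)^{\nu+d}\big)\|v\|.$$

*Proof.* Admissibility makes each $\mathcal G_j$ bounded from $\|\cdot\|_{b,*}$ to $\|\cdot\|_b$. This gives the first claim.

Let $b\le r\le1/2$ and $\zeta=1-\eta_{x,r}$, and write $\operatorname{ad}T=\zeta T-T\zeta$. We show that, from $\|\cdot\|_b$ to $\|\cdot\|_{b,*}$,

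$$\|\operatorname{ad}^k\mathcal L\|\le C_k(b/r)^{k'},\qquad k'=\min(k,2\alpha). \tag{10}$$

Expand the $k$ copies of $\eta_{x,r}$ in Fourier series, with frequencies $q_1,\dots,q_k$, and put $Q=\sum|q_j|$. The corresponding term shifts the frequency $\xi$ by $\sum q_j$. Up to sign, it multiplies by the $k$th finite difference of $\Lambda$ at $\xi$ with steps $q_j$.

Write $\langle\xi\rangle=(\phi^2+|\xi|^2)^{1/2}$. The difference is at most $CQ^k\langle\xi\rangle^{2\alpha-k}$ if $\langle\xi\rangle\ge2Q$, and at most $CQ^{2\alpha}$ otherwise. In both cases it is at most $C(bQ)^{k'}(1+bQ)^{2\alpha}(\Lambda(\xi)+b^{-2\alpha})$. The shift changes $(\Lambda+b^{-2\alpha})^{1/2}$ by a factor of at most $C(1+bQ)^\alpha$. Since $\sum_q|\hat\eta_{x,r}(q)|(1+r|q|)^p\le C_p$ for every $p$, (10) follows.

Multiplication by $\zeta$ preserves $V$ and commutes with $\mu$. Therefore $\operatorname{ad}\mathcal G=-\mathcal G(\operatorname{ad}\mathcal L)\mathcal G$. Now use the Leibniz rule and the subadditivity of $k\mapsto k'$. The operator $T$ with $g=T\delta_x$ then satisfies the bound in (10), from $\|\cdot\|_{b,*}$ to $\|\cdot\|_b$. As $\zeta\delta_x=0$, we have $\zeta^kg=(\operatorname{ad}^kT)\delta_x$. With $k=\lceil2\alpha\rceil$,

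$$\|\zeta^kg\|_b\le Cb^\nu(b/r)^{2\alpha}. \tag{11}$$

Part (a) follows from the Cauchy–Schwarz inequality on $B(x,b)$ and on dyadic annuli, using (9) for $\mu_n$.

For (b) we may assume $r\ge2b$. Take $\zeta=1-\eta_{x,r/2}$ and write

$$\langle g,v\rangle=\langle\zeta^kg,v\rangle+\int(1-\zeta^k)g\,\mathcal Lv.$$

The first term is controlled by (11), and $2\alpha>\nu+d$. On $B(x,r/2)$, Lemma 1 and the bounds on $\kappa$ give $|\mathcal Lv|+r|\nabla\mathcal Lv|\le Cr^{-\nu-d}\|v\|$. Both statements now follow from (a). ∎

Let $\tilde V_i\supset V_i$ consist of the functions vanishing on $S_i$. Let $P_i,\tilde P_i$ be the orthogonal projections onto $V_i,\tilde V_i$. Define unit vectors $\varphi_i,\tilde\varphi_i$ and positive numbers $\sigma_i,\tilde\sigma_i$ by

$$P_iK(\cdot-s_i)=\sigma_i\varphi_i,\qquad \tilde P_iK(\cdot-s_i)=\tilde\sigma_i\tilde\varphi_i.$$

Under the isometry $w(s)/\sqrt{\theta_0}\mapsto K(\cdot-s)$, they represent the standardized errors in predicting $w(s_i)$ from all earlier sites and from $S_i$. The $\varphi_i$ are orthonormal, and

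$$\tilde\varphi_i=(\sigma_i/\tilde\sigma_i)\varphi_i+\chi_i,\qquad \chi_i\in\tilde V_i,\quad\chi_i\perp V_i.$$

We have $\sigma_i=\sup\{u(s_i):u\in V_i,\ \|u\|\le1\}\asymp\ell_i^\nu$. The upper bound follows from (9), and the lower bound from a bump of radius $c\ell_i$. By (9), the pair $(V_i,0)$ is admissible at every scale $b\ge\ell_i$, and $P_i=\mathcal G\mathcal L$ for this pair. In particular, $\sigma_i\varphi_i$ is a Green function at scale $\ell_i$ with pole $s_i$.

If $i\le m+1$, then $\chi_i=0$. Otherwise let $R_i$ be the distance from $s_i$ to the farthest point of $S_i$. Assumption 1 gives $R_i\asymp\rho\ell_i$. Put $r_i=R_i/(2\sqrt d)$ and $\eta_i=\eta_{s_i,r_i}$.

**Lemma 3.** *We have $\|\chi_i\|\le C\epsilon$, $0\le1-\sigma_i/\tilde\sigma_i\le C\epsilon^2$ and $\|\tilde\varphi_i-\varphi_i\|\le C\epsilon$. For $v\in\tilde V_i$ and $f\in\mathcal H$, we have $\|(1-\eta_i)v\|\le C\|v\|$ and*

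$$\langle\chi_i,v\rangle=-\frac{\sigma_i}{\tilde\sigma_i}\langle\varphi_i,(1-\eta_i)v\rangle,\qquad \langle\chi_i,f\rangle=\langle(1-\eta_i)\chi_i,(I-P_i)f\rangle. \tag{12}$$

*Proof.* All earlier sites in $B(s_i,r_i)$ belong to $S_i$. So Lemma 1 and (7) give $\|\eta_iv\|\le C\|v\|$, and also $\eta_iv\in V_i$. The function $(1-\eta_i)v$ vanishes on $S_i\cup\{s_i\}$ and is therefore orthogonal to $\tilde\varphi_i$. These facts and $\chi_i\perp V_i$ prove (12).

Take $v=\chi_i$ in the first identity and apply Lemma 2(b). This gives $\|\chi_i\|\le C(\ell_i/r_i)^{\nu+d}\le C\epsilon$. The other bounds follow from $\|\chi_i\|^2=1-\sigma_i^2/\tilde\sigma_i^2$. ∎

### II.4 Stability and the mean of the score

Define lower triangular matrices by

$$X_{ai}=(\theta_0/\tau_0^2)^{1/2}\varphi_i(s_a),\qquad D_{ij}=\langle\tilde\varphi_i-\varphi_i,\varphi_j\rangle.$$

Then $Y_n/\tau_0=Xz+e$, where $z$ contains the standardized innovations of $w$ and $\bar z=(z,e)$ is standard normal. The standardized residuals in (3) are $(I+D)z$. Hence $\tilde X=X(I+D)^{-1}$ satisfies

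$$\tilde X\tilde X^\top=\theta_0\tilde K_n/\tau_0^2,\qquad X=\tilde X+\tilde XD.$$

For $j\ge0$, let $J_j$ be the coordinate projection onto the *level* $\{i:2^{jd}\le i<2^{(j+1)d}\}$. The next proposition shows that errors do not build up as the approximation passes through the levels.

**Proposition 1.** *For all $j$, $\|J_jD\|_F\le C\epsilon2^{jd/2}$ and*

$$\|XJ_j\|_{op}\le C(2^{-j}/h)^\alpha,\qquad \|(\tilde X-X)J_j\|_{op}\le C\rho^{-\alpha}(2^{-j}/h)^\alpha.$$

*Proof.* The first bound follows from Lemma 3.

Let $u=\sum z_i\varphi_i$, with $z$ supported on level $k$. Then $\|u\|_{2^{-k}}\le C|z|$ by (9). Also $|Xz|^2=h^{-2\alpha}\int u^2d\mu_n$, so (9) gives the second bound.

Next we show that, for $j\ge k$,

$$\|J_jDJ_k\|_{op}\le C\rho^{-\alpha}2^{(j-k)d/2}. \tag{13}$$

We have $(Dz)_i=\langle\tilde\varphi_i-\varphi_i,u\rangle$. Put $t_p=C2^p\rho2^{-k}$, with $C$ large enough that $t_0\ge2R_i$ on level $j$. If $t_0>1/2$, then $2^k\le C\rho$, and (13) follows from the first bound because $\epsilon\rho^{d/2}=\rho^{-\alpha}$.

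Otherwise decompose $u=\sum_{p\ge0}u_{i,p}$. Here $u_{i,0}=\eta_{s_i,t_0}u$ and $u_{i,p}=(\eta_{s_i,t_p}-\eta_{s_i,t_{p-1}})u$. The first cutoff whose radius exceeds $1/2$ is replaced by the constant one, which ends the sum.

For $p\ge1$, the piece $u_{i,p}$ vanishes on $B(s_i,t_{p-1}/2)$ and is orthogonal to $\tilde\varphi_i$. Lemma 3 for $p=0$ and Lemma 2(b) for $p\ge1$ give

$$|\langle\tilde\varphi_i-\varphi_i,u_{i,p}\rangle|\le C\epsilon2^{-p(\nu+d)}\|u_{i,p}\|.$$

The balls $B(s_i,t_p)$ on level $j$ cover each point at most $C(2^jt_p)^d$ times. So (7) gives $\sum_i\|u_{i,p}\|^2\le C(2^jt_p)^d\|u\|_{2^{-k}}^2$. Summing over $p$ proves (13).

Fix $a\in(d/2,\alpha)$ and conjugate $D$ by $\sum_j2^{-ja}J_j$. By (13), the blocks of the result decay geometrically away from the diagonal. Its operator norm is therefore at most $C\rho^{-\alpha}\le1/2$. The Neumann series gives

$$\|J_j\{(I+D)^{-1}-I\}J_k\|_{op}\le C\rho^{-\alpha}2^{(j-k)a},$$

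and these blocks vanish for $j<k$. Multiply by the bound on $XJ_j$ and sum over $j\ge k$. The series converges because $a<\alpha$. ∎

Put $\Sigma=I+XX^\top$, and let $\Pi$ be the orthogonal projection onto the row space of $[X\ \ I]$. Its upper blocks are $H=X^\top\Sigma^{-1}X$ and $\Pi_{12}=X^\top\Sigma^{-1}$. Thus

$$H=\Pi_{12}X,\qquad \|\Pi_{12}\|_F^2\le\operatorname{tr}H,\qquad I_n=\tfrac12\operatorname{tr}H^2.$$

Define $\tilde\Sigma,\tilde\Pi,\tilde H$ in the same way from $\tilde X$, and put $\Xi=\tilde\Sigma^{-1/2}\tilde XD$.

The matrix $H$ represents, in the basis $(\varphi_i)$, an operator on $\mathcal H$ that is zero on the orthogonal complement of their span. Let $\mu=h^{-2\alpha}\mu_n$. By (9), the pair $(\mathcal H,\mu)$ is admissible at every scale $b\ge h$. If $\mathcal G_\mu$ is its solution operator, then

$$Hu=u-\mathcal G_\mu\mathcal Lu=\mathcal G_\mu(u\mu).$$

**Lemma 4.** *We have $\operatorname{tr}H+\operatorname{tr}\tilde H\le CN$, $I_n\asymp N$, and*

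$$\|\Xi\|_F+\|\tilde\Pi-\Pi\|_F\le C\sqrt N\epsilon,\qquad |\operatorname{tr}(\tilde HD)|\le CN\epsilon,\qquad |\operatorname{tr}\{(\tilde H^2-H^2)D\}|\le CN\beta m^{-1/2}.$$

*Proof.* Put $\varpi_j=\min\{1,(2^{-j}/h)^\alpha\}$. Since $\alpha>d/2$, we have $\sum_j\varpi_j2^{jd/2}\le C\sqrt N$.

The inequalities $H\preceq I$ and $H\preceq X^\top X$ give $\operatorname{tr}H\le C\sum_j2^{jd}\varpi_j^2\le CN$. The same argument applies to $\tilde H$. By (9), $\|u\|^2\le C\int u^2d\mu$ for trigonometric polynomials with frequencies at most $1/h$. So $H$ has at least $cN$ eigenvalues above $c$, and $I_n\asymp N$.

Next, $\|\tilde\Sigma^{-1/2}\tilde XJ_j\|_{op}\le C\varpi_j$. Hence $\|\Xi\|_F\le C\sum_j\varpi_j\|J_jD\|_F\le C\sqrt N\epsilon$. The projections $\Pi$ and $\tilde\Pi$ have equal rank, and $[X\ \ I](I-\Pi)=0$. Therefore

$$\|\tilde\Pi-\Pi\|_F^2=2\|\tilde\Pi(I-\Pi)\|_F^2=2\|\tilde\Sigma^{-1/2}[\tilde X-X\ \ \ 0](I-\Pi)\|_F^2\le2\|\Xi\|_F^2.$$

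We have $\tilde H=\tilde\Pi_{12}\tilde X$ and $\tilde H-H=(\tilde\Pi_{12}-\Pi_{12})\tilde X+\Pi_{12}(\tilde X-X)$. Use these identities when $2^{-j}<h$, and the bounds already proved when $2^{-j}\ge h$. As $\epsilon\le\rho^{-\alpha}$, Proposition 1 gives

$$\|\tilde HJ_j\|_{op}\le C\varpi_j,\qquad\|\tilde HJ_j\|_F\le C\sqrt N\varpi_j,\qquad\|(\tilde H-H)J_j\|_F\le C\sqrt N\rho^{-\alpha}\varpi_j.$$

The last bound extends to $\tilde H^2-H^2=(\tilde H-H)\tilde H+H(\tilde H-H)$. To finish, use $|\operatorname{tr}(TD)|\le\sum_j\|TJ_j\|_F\|J_jD\|_F$ and $\rho^{-\alpha}\epsilon=\beta m^{-1/2}$. ∎

**Lemma 5.** *Put $p_i=R_i/h$. Then*

$$\operatorname{tr}(H^2D)=\sum_{i>N}\langle\chi_i,H^2\varphi_i\rangle+O(N\beta/m).$$

*For $i>\max(N,m+1)$,*

$$|\langle\chi_i,H^2\varphi_i\rangle|\le C\,\frac{N\beta}{i}\,\min(p_i^{\nu},p_i^{-d/2}). \tag{14}$$

*In particular, $\operatorname{tr}(H^2D)=O(N\beta)$.*

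*Proof.* By Lemma 3,

$$\operatorname{tr}(H^2D)=\sum_i\langle\tilde\varphi_i-\varphi_i,H^2\varphi_i\rangle=\sum_i\langle\chi_i,H^2\varphi_i\rangle+O(\epsilon^2\operatorname{tr}H^2).$$

If $i\le N$, then $\ell_i\ge h$ and $\sigma_i(I-P_i)H^2\varphi_i$ is a Green function at scale $\ell_i$. The second identity in (12) and Lemma 2(b) bound the $i$th term by $C\epsilon^2$. This proves the first claim.

For $i>N$, write

$$H^2\varphi_i=h^{-2\alpha}\int\gamma_x\,\varphi_i(x)\,d\mu_n(x),\qquad\gamma_x=H\mathcal G_\mu\delta_x. \tag{15}$$

For all $x$ we have $|\langle\chi_i,\gamma_x\rangle|\le C\epsilon h^\nu$. The function $(I-P_i)\gamma_x$ is a Green function at scale $h$. So when $|x-s_i|\le r_i/4$, (12) and Lemma 2(b) improve this bound by the factor $\min(1,p_i^{-\nu-d})$.

By Lemma 2(a), $\int|\varphi_i|d\mu_n\le C\ell_i^{\nu+d}$. The region $|x-s_i|>r_i/4$ contributes at most $C\ell_i^{\nu+d}\rho^{-\nu-\alpha}$ to this integral. Since $\rho\ge cp_i$, we obtain

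$$|\langle\chi_i,H^2\varphi_i\rangle|\le C\epsilon(\ell_i/h)^{\nu+d}\min(1,p_i^{-\nu-d/2}).$$

This is (14), because $\epsilon(\ell_i/h)^{\nu+d}\asymp N\beta p_i^\nu/i$. Finally $p_i\asymp(Nm/i)^{1/d}$, so the bounds in (14) sum to $O(N\beta)$. ∎

**Proof of Theorem 1.** Write $\theta=\theta_0(1+t_1)$ and $\tau^2=\tau_0^2(1+t_2)$. Work in an eigenbasis of $\tilde\Sigma$, and let $x_k\in[0,1)$ be the eigenvalues of $I-\tilde\Sigma^{-1}$. These are also the eigenvalues of $\tilde H$. By Lemma 4, $\sum x_k\le CN$ and $\sum x_k^2=2I_n+o(N)$.

The standardized data are

$$\bar y=\tilde\Sigma^{-1/2}Y_n/\tau_0=g+\Xi z,\qquad g=\tilde\Sigma^{-1/2}(\tilde Xz+e)\sim N(0,I).$$

With $a_k=t_1x_k+t_2(1-x_k)$, the log likelihood $l$ of (4) satisfies

$$2\{l(t)-l(0)\}=-\sum_k\Big\{\log(1+a_k)-\frac{a_k}{1+a_k}\Big\}+\sum_k\frac{a_k}{1+a_k}(\bar y_k^2-1).$$

*Step 1: localization.* Let $f$ be smooth. Let $c_k\in[0,1]$ be weights with $\sum c_k^2\le L^2$, where $L\ge\sqrt N$. Then

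$$\sup_\Theta\Big|\sum_kc_kf(a_k)(\bar y_k^2-1)\Big|=O_P\{L(1+\sqrt N\epsilon)\}.$$

For the terms $g_k^2-1$, this follows from the Sobolev embedding in the two variables $t_1,t_2$. For the other terms it follows from the Cauchy–Schwarz inequality and $|\Xi z|=O_P(\sqrt N\epsilon)$.

Put $U^2=Nt_1^2+nt_2^2$. Since $N=o(n)$, we have $\sum a_k^2\ge cU^2$. Thus, uniformly on $\Theta$,

$$l(t)-l(0)\le-cU^2+U\,O_P(1+\sqrt N\epsilon). \tag{16}$$

The maximizer therefore satisfies $\tilde t_1=O_P(N^{-1/2}+\epsilon)$ and $\tilde t_2=O_P\{n^{-1/2}+(N/n)^{1/2}\epsilon\}$. In particular, it is interior with probability tending to one. The same uniform bound gives

$$-\partial_1^2l=I_n\{1+O(|t|)+o_P(1)\},\quad-\partial_2^2l=\tfrac n2\{1+O(|t|)+o_P(1)\},\quad\partial_1\partial_2l=O_P(N). \tag{17}$$

We will also use

$$(N/n)^{1/2}\epsilon=o(\beta+N^{-1/2}). \tag{18}$$

If $\rho\le N^{1/d}/\log N$, this holds because the left side is of order $\beta(\rho N^{-1/d})^\nu$. Otherwise $\epsilon=o(N^{-1/2})$.

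*Step 2: the scores.* Let

$$Z_1=2\partial_1l(0)=\sum x_k(\bar y_k^2-1),\qquad Z_2=2\partial_2l(0)=|\bar y|^2-n-Z_1.$$

Let $Z_1^0,Z_2^0$ be the same quantities for the exact likelihood, which is the case $m=n-1$, $D=0$.

Expand $\bar y=g+\Xi z$ in $Z_1$. The sum $\sum x_kg_k^2$ is the squared length of the first block of $\tilde\Pi\bar z$. After centering, it differs from $Z_1^0$ by $O_P(\|\tilde\Pi-\Pi\|_F)$. The cross term $2\sum x_kg_k(\Xi z)_k$ has mean $2\operatorname{tr}(\tilde H^2D)$ and standard deviation $O(\|\Xi\|_F)$. The remaining term is $O_P(N\epsilon^2)$. Lemma 4 gives

$$Z_1=Z_1^0+2\operatorname{tr}(H^2D)+o_P(N\beta+\sqrt N).$$

Likewise $|g|^2=|\tilde\Pi\bar z|^2$, and $g^\top\Xi z$ has mean $\operatorname{tr}(\tilde HD)$. Hence $Z_2=Z_2^0+O_P(\sqrt N+N\epsilon)$.

By (17), the likelihood equations read

$$Z_1=\{2I_n+o_P(N)\}\tilde t_1+O_P(N\tilde t_2),\qquad Z_2=\{n+o_P(n)\}\tilde t_2+O_P(N\tilde t_1).$$

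Solve these using (18), and subtract the solution for the exact likelihood. This gives (6) with

$$A_n=\frac{\operatorname{tr}(H^2D)}{\beta I_n}, \tag{19}$$

which is bounded by Lemma 5.

The scores $Z_1^0,Z_2^0$ are sums of independent centered $\chi_1^2$ variables with bounded weights. Their variances are $4I_n$ and $2n+o(n)$, and their covariance is $O(N)$. The Lindeberg theorem gives (i).

*Step 3: the posterior.* Use the variables $(\sqrt{I_n}\,t_1,\sqrt{n/2}\,t_2)$. By (17), with probability tending to one, the Hessian of $l$ is at most $-I/2$ on a small fixed rectangle around $t=0$. On shrinking neighborhoods of $t=0$ it tends to $-I$. Outside the rectangle, (16) gives $l\le l(0)-cN$, and $\sqrt{nN}e^{-cN}\to0$. Dominated convergence gives (iii).

*Step 4: the working decay.* Let $d\le3$ and $\phi\ne\phi_0$. The true law of $w$ has a density, not depending on $n$, with respect to the law with parameters $(\theta_0,\phi)$. So all $o_P$ statements carry over.

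The normalized exact scores are quadratic forms whose operator norms tend to zero. Deleting finitely many Fourier coefficients of $w$ changes them by $o_P(1)$. They are therefore asymptotically independent of that density, and (i) carries over as well. ∎

## III. Infill Asymptotics on Evenly Spread Sites

Theorem 1 leaves open whether $A_n$ tends to zero. We now show that it does not, under the following condition on the sites. Regular grids and separated perturbations of them satisfy it.

**Assumption 2.** The torus can be partitioned into $n$ sets of volume $1/n$ and diameter at most $C\ell_n$, each containing one site.

**Theorem 2.** *Suppose Assumptions 1 and 2 hold, and neither $\nu$ nor $\alpha$ is an integer. Let $m\to\infty$ with $m=o(n^{2\nu/(2\nu+d)})$. Then every subsequence has a further subsequence along which*

$$A_n\to A\big((2\alpha)^{-1}\log(\tau_0^2/\theta_0)\big)\qquad\text{for all }(\theta_0,\tau_0^2).$$

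*The function $A$ is real analytic on $\mathbb R$. Its average over every sufficiently long interval is nonzero and has the sign of $-\Gamma(-\nu)\Gamma(-\alpha)$. In particular, its zeros are isolated.*

In the plane this sign is positive for every non-integer $\nu$. Averaged over the logarithm of the signal-to-noise ratio, the approximation therefore overestimates $\theta$.

**Corollary 1.** *Under Assumption 1, the following hold for every $\nu>0$.*

*(a) If $m\to\infty$, the estimate and the posterior under (4) are consistent for $(\theta,\tau^2)$. The rate for $\theta$ is $\beta+N^{-1/2}$.*

*(b) If $m/m_n^*\to\infty$, then $(\tilde\theta_n,\tilde\tau_n^2)$ has the limit law in Theorem 1(i). The posterior merges with the exact posterior in total variation, and central credible intervals have their nominal limiting coverage.*

*Suppose in addition that Assumption 2 holds and neither $\nu$ nor $\alpha$ is an integer.*

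*(c) Let $\mathcal C_m\subset\Theta$ be the set of true values at which, for fixed $m$, either the estimate or the posterior of $\theta$ is consistent. The Lebesgue measure of $\mathcal C_m$ tends to zero as $m\to\infty$.*

*(d) Suppose that along some subsequence $m\to\infty$, $m=o(n^{2\nu/(2\nu+d)})$ and $m=O(m_n^*)$. Then, for all but countably many values of $\tau_0^2/\theta_0$, the limit law in (b) fails. The lower limit of the coverage of central credible intervals for $\theta$ is below the nominal level. It is zero if $m=o(m_n^*)$.*

Part (d) covers every polylogarithmic choice of $m$. If $4\nu(2\nu+d)>d^2$, then $m_n^*=o(n^{2\nu/(2\nu+d)})$. In that case (b) and (d) show that, among diverging sequences $m$, the condition $m/m_n^*\to\infty$ is both necessary and sufficient. For $d=2$ this covers all non-integer $\nu>(\sqrt3-1)/2$. The threshold is $n^{2/9}$ for $\nu=1/2$ and $n^{2/25}$ for $\nu=3/2$.

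The proof of Theorem 2 replaces the conditioning set by a solid ball in $\mathbb R^d$. Let $W$ be the completion of $C_c^\infty(\{|y|>1\})$ under $\|f\|_W^2=\int f(-\Delta)^\alpha f$. The proof of Lemma 1, with integrals in place of sums, gives

$$|f(y)|\le C|y|^\nu\|f\|_W. \tag{20}$$

So the elements of $W$ are continuous functions obeying (20). For test functions $f'$, we have $\langle f,f'\rangle_W=\int f(-\Delta)^\alpha f'$. Let $\psi\in W$ represent the functional $f\mapsto\int|y|^{-d-2\alpha}f$.

Let $\mathcal M$ be the function on $\mathbb R^d$ with Fourier transform $(1+|\xi|^{2\alpha})^{-2}$, and put $\mathcal N=(-\Delta)^\alpha\mathcal M$. Define

$$F(\log p)=p^{2\alpha}\int\psi(y)\,\mathcal N(py)\,dy\qquad(p>0).$$

**Lemma 6.** *The function $F$ extends analytically to a strip around $\mathbb R$, on which $|F(t)|\le Ce^{-c|\operatorname{Re}t|}$. Its integral over $\mathbb R$ is nonzero and has the sign of $\Gamma(-\nu)$.*

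*Proof.* For complex $z$ near one, decompose $|\xi|^{2\alpha}(1+z|\xi|^{2\alpha})^{-2}$ into smooth dyadic pieces. For every $k$, the piece at $|\xi|\asymp2^j$ has inverse transform bounded by $C_k2^{jd-2\alpha|j|}(1+2^j|y|)^{-k}$. The whole inverse transform is therefore $O\{(1+|y|)^{-d-2\alpha}\}$.

The Fourier transform of $p^{2\alpha}\mathcal N(p\,\cdot)$ is $p^{-d}|\xi|^{2\alpha}(1+p^{-2\alpha}|\xi|^{2\alpha})^{-2}$, which is analytic in $\log p$. With (20), this gives the extension and the bound $C\min(|p|^\nu,|p|^{-d})$.

Since $\mathcal N$ is radial, Fubini's theorem gives

$$\int F=c\int\mathcal N(y)|y|^{2\nu}dy\;\int\psi(y)|y|^{-2\alpha}dy,\qquad c>0.$$

Away from the origin, the Fourier transform of $|y|^\gamma$ is

$$2^{\gamma+d}\pi^{d/2}\,\frac{\Gamma((\gamma+d)/2)}{\Gamma(-\gamma/2)}\,|\xi|^{-\gamma-d}. \tag{21}$$

Apply (21) with $\gamma=2\nu$ to each dyadic piece of $\mathcal N$. The resulting series converges absolutely. It shows that the first integral equals $4^\alpha\pi^{d/2}\Gamma(\alpha)\mathcal M(0)/\Gamma(-\nu)$, where $\mathcal M(0)>0$.

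We prove that the second integral is positive by a Wiener–Hopf factorization. By rotation invariance, $\psi$ is radial. For a radial test function $f(y)=|y|^\nu U(\log|y|)$, put

$$\mathcal U_f(z)=\int f(y)|y|^{-d-\nu-z}dy.$$

This is a constant multiple of the Laplace transform of $U$. Apply Plancherel's theorem in the variable $\log|\xi|$ to $\hat f$, and use (21) with $\gamma=\nu+\mathrm it$. We obtain

$$\|f\|_W^2=\int\Upsilon(t)|\mathcal U_f(\mathrm it)|^2dt,\qquad\Upsilon(t)=c\left|\frac{\Gamma((\nu+d+\mathrm it)/2)}{\Gamma(-(\nu+\mathrm it)/2)}\right|^2.$$

The weight $\Upsilon$ is even. It has no zeros because $\nu$ is not an integer, and Stirling's formula gives $\Upsilon(t)\asymp(1+t^2)^\alpha$. Hence $\Upsilon(t)=|\Upsilon_+(\mathrm it)|^2$, where $\Upsilon_+(z)=(1+z)^\alpha G(z)$. Here $G$ is the outer function on $\operatorname{Re}z>0$ with the required boundary modulus. It is bounded, has a bounded inverse, and is positive on $(0,\infty)$.

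The space $C_c^\infty(0,\infty)$ is dense in the functions of $H^\alpha(\mathbb R)$ supported in $[0,\infty)$. So, by the Paley–Wiener theorem, $f\mapsto\Upsilon_+\mathcal U_f$ extends to an isometry from the radial part of $W$ onto the Hardy space of the half-plane.

The function $\psi$ represents $f\mapsto\mathcal U_f(\nu+d)$. The reproducing kernel of the Hardy space therefore gives

$$\Upsilon_+(z)\,\mathcal U_\psi(z)=\frac{c}{\Upsilon_+(\nu+d)\,(z+\nu+d)},\qquad c>0.$$

Taking $z=\nu$ yields $\int\psi|y|^{-2\alpha}=\mathcal U_\psi(\nu)>0$. ∎

**Proposition 2.** *Under the hypotheses of Theorem 2, $2I_n\sim N\mathcal M(0)$. Put $\lambda_i=\int\varphi_i$. Uniformly over $i$ with $p_i$ in a compact subset of $(0,\infty)$,*

$$\langle\chi_i,H^2\varphi_i\rangle=-\kappa_0N\lambda_i^2R_i^{-2\alpha}F(\log p_i)+o(N\beta/i).$$

*Proof.* For these indices $i\asymp Nm$. Hence $\ell_n=o(\ell_i)$, $\ell_i=o(h)$ and $R_i\asymp h\to0$. Also $|\lambda_i|\le C\ell_i^{\nu+d}$ by Lemma 2(a).

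*Step 1: replacing the sites by Lebesgue measure.* Let $\pi$ send each set in Assumption 2 to its site, so that $\int f\,d\mu_n=\int f\circ\pi$. If $\ell_n=o(b)$, then (8), applied with the scales $\ell_n$ and $(\ell_nb)^{1/2}$, gives

$$\|u-u\circ\pi\|_{L^2}=o(b^\alpha)\|u\|_b.$$

Take $b=h$. Replacing $\mu_n$ by Lebesgue measure then changes the form $h^{-2\alpha}\int uv\,d\mu_n$ by $o(1)\|u\|_h\|v\|_h$. It therefore changes $\mathcal G_\mu$ and $H$ by $o(1)$ in the corresponding operator norms.

Let $\mathcal M_h$ have Fourier coefficients $(1+h^{2\alpha}\Lambda)^{-2}$. We obtain, uniformly in $x$,

$$\|h^{-2\alpha}\gamma_x-\mathcal M_h(\cdot-x)\|_h=o(h^{-\nu-d}).$$

Hence $\operatorname{tr}H^2=h^{-2\alpha}\int\gamma_x(x)\,d\mu_n(x)=\mathcal M_h(0)+o(N)\sim N\mathcal M(0)$.

Next take $b=\ell_i$. Use the Cauchy–Schwarz inequality on a large multiple of $B(s_i,\ell_i)$, and Lemma 2(a) outside it. This gives $\int\varphi_i\,d\mu_n=\lambda_i+o(\ell_i^{\nu+d})$. Moreover, $\|\gamma_x-\gamma_{s_i}\|_h\le Ch^\nu\min(1,|x-s_i|/h)^c$. So (15) and Lemma 2(a) yield

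$$\|H^2\varphi_i-\lambda_i\mathcal M_h(\cdot-s_i)\|=o\{(\ell_i/h)^{\nu+d}\}.$$

Put $v=\tilde P_i\mathcal M_h(\cdot-s_i)$, so that $\|v\|\le Ch^{-\nu-d}$. Since $\chi_i\in\tilde V_i$, the first identity in (12) and Lemma 2(b) give

$$\langle\chi_i,H^2\varphi_i\rangle=-\lambda_i^2\int_{\mathbb R^d}\kappa(y-s_i)\{(1-\eta_i)v\}(y)\,dy+o(N\beta/i). \tag{22}$$

*Step 2: replacing $S_i$ by a ball.* It suffices to treat sequences along which $p_i\to p$. Put $v_n(y)=R_i^dv(s_i+R_iy)$. Lemma 1 gives $|v_n(y)|\le C(1+|y|)^\nu$. Also $[v_n]_B\le C$ eventually on each fixed ball $B$, with $C$ independent of $B$.

Along a subsequence, $v_n$ converges locally uniformly to a function $v_\infty$ obeying the same bounds. The rescaled sets $S_i$ become dense in the unit ball, so $v_\infty$ vanishes there.

The functions $\eta(\cdot/T)v_\infty$ belong to $W$, by dilation and mollification. They are bounded in $W$ as $T\to\infty$, by the Euclidean version of (7). Weak compactness gives $v_\infty\in W$.

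If $f\in C_c^\infty(\{|y|>1\})$, then the periodization of $f((\cdot-s_i)/R_i)$ lies in $\tilde V_i$ for large $n$. Its inner products with $v$ and with $\mathcal M_h(\cdot-s_i)$ are therefore equal. Rescale this identity and pass to the limit. On the left we use dominated convergence, since $|(R_i^2\phi^2-\Delta)^\alpha f|\le C(1+|y|)^{-d-2\alpha}$. On the right we use Riemann sums in frequency. The result is

$$\langle v_\infty,f\rangle_W=p^{d+2\alpha}\int f(y)\,\mathcal N(py)\,dy.$$

By (20), this extends to all $f\in W$. Taking $f=\psi$ gives $\int|y|^{-d-2\alpha}v_\infty=p^dF(\log p)$.

By dominated convergence, the integral in (22) is $R_i^{-2\alpha-d}\{\kappa_0p^dF(\log p)+o(1)\}$. Since $p_i^dR_i^{-d}=N$ and $\lambda_i^2R_i^{-2\alpha}\le C\beta/i$, the proposition follows. ∎

**Proof of Theorem 2.** For $i>m+1$, put $\omega_{n,i}=\lambda_i^2R_i^{-2\alpha}/\beta$. Then $0\le\omega_{n,i}\le C/i$. We need a matching lower bound on average.

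Let $e_j=\sup\{(\int u)^2:u\in V_j,\ \|u\|\le1\}$. The space $V_j$ is the orthogonal sum of $V_{j+1}$ and $\mathbb R\varphi_j$, so $e_j-e_{j+1}=\lambda_j^2$.

By (9), $e_j\le C\ell_j^{2\alpha}$. Conversely, place $cj$ disjoint bumps of height one and radius $c\ell_j$ between the first $j-1$ sites. Their sum has integral at least $c$ and norm at most $C\ell_j^{-\alpha}$. Hence $e_j\ge c\ell_j^{2\alpha}$. It follows that, for a large integer constant $k_0$,

$$\sum_{j\le i<k_0j}\omega_{n,i}\ge c\qquad(m+1<j\le n/k_0).$$

Let $\omega_n$ be the measure with mass $\omega_{n,i}$ at $\log(R_in^{1/(2\alpha)})$. It does not depend on $(\theta_0,\tau_0^2)$. The largest of these points tends to $+\infty$. The smallest tends to $-\infty$, because $m=o(n^{2\nu/(2\nu+d)})$.

Along a subsequence, $\omega_n$ therefore converges vaguely to a measure $\omega$ on $\mathbb R$. There is a length $T_0$ such that $\omega$ gives mass between $c$ and $C$ to every interval of length $T_0$.

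Put $t=(2\alpha)^{-1}\log(\tau_0^2/\theta_0)$, so that $\log p_i=\log(R_in^{1/(2\alpha)})-t$. In (19), use Proposition 2 for $p_i$ in a compact set. Control the other indices by Lemmas 5 and 6. This gives

$$A_n\to A(t)=-\frac{2\kappa_0}{\mathcal M(0)}\int F(x-t)\,\omega(dx).$$

By Lemma 6, $A$ is analytic. For every interval $J$,

$$\int_JA(t)\,dt=-\frac{2\kappa_0}{\mathcal M(0)}\,\omega(J)\int F+O(1),$$

uniformly in $J$. The constant $\kappa_0$ is nonzero with the sign of $\Gamma(-\alpha)$, and $\int F$ is nonzero with the sign of $\Gamma(-\nu)$. As $\omega(J)\ge c|J|$ for long intervals, the theorem follows. ∎

**Proof of Corollary 1.** Parts (a) and (b) follow from Theorem 1, because $\sqrt N\beta\asymp(m_n^*/m)^{1+2\nu/d}$.

For (d), pass to a further subsequence as in Theorem 2, and exclude the zeros of $A$. Then $\sqrt{I_n}(\tilde\theta_n/\theta_0-1)$ is an asymptotically standard normal variable plus the shift $\{A_n+o_P(1)\}\beta\sqrt{I_n}$. The shift stays away from zero, and it diverges if $m=o(m_n^*)$. By Theorem 1(iii), a central credible interval is $\tilde\theta_n\pm\{q+o_P(1)\}\theta_0/\sqrt{I_n}$, where $q$ is the usual normal quantile. This proves (d).

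For (c), suppose that $\mathcal C_{m_j}$ has measure at least $c$ for some sequence $m_j\to\infty$. Write $\beta_j=m_j^{-1-2\nu/d}$. Choose $n_j$ so large that $m_j\le n_j^{2\nu/(2\nu+d)}/j$ and that $N^{-1/2}\le\beta_j/j$ throughout $\Theta$. By dominated convergence, we may also require the following on a set $\mathcal C_j'$ of measure at least $c/2$: either the probability or the expected posterior probability of a relative error in $\theta$ above $\beta_j/j$ is at most $1/j$.

Pass to a subsequence along which $A_{n_j}$ converges to $A$. The points lying in infinitely many $\mathcal C_j'$ form a set of measure at least $c/2$. At each such interior point of $\Theta$, Theorem 1 forces $A$ to vanish. This contradicts the fact that the zeros of $A$ are isolated. ∎

## IV. Conclusions and Future Work

In the hierarchical model, Vecchia's approximation shifts the inference on the microergodic parameter by an amount governed by the number of neighbors. Any diverging number of neighbors gives consistency. For generic smoothness, correct uncertainty statements require polynomially many. Thus the polylogarithmic guarantees known for integer-order kernels do not extend to the Matérn family as a whole.

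The results have several limits.

- They concern a periodic domain and coarse-to-fine orderings. A free boundary or a coordinate ordering would need a replacement for Proposition 1.
- The smoothness is known and the decay is held at a working value. We have not treated joint estimation of these parameters.
- Theorem 2 excludes integer $\nu$ and integer $\alpha$, where the sufficient condition (5) may be far from necessary.
- When $4\nu(2\nu+d)\le d^2$, we have only placed the threshold between $n^{2\nu/(2\nu+d)}$ and $m_n^*$.
- The inconsistency result concerns large fixed $m$. We have not evaluated the size of the bias at the values of $m$ used in practice.

The proof of Theorem 2 locates the source of the bias in the sites with index of order $Nm$. This suggests giving those sites larger conditioning sets while keeping the later ones small, which could recover efficiency at a lower cost.

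## References

Bachoc, F. and Lagnoux, A. (2020). Fixed-domain asymptotic properties of maximum composite likelihood estimators for Gaussian processes. *J. Statist. Plann. Inference* 209, 62–75.

Beals, R. (1977). Characterization of pseudodifferential operators and applications. *Duke Math. J.* 44, 45–57.

Chen, H.-S., Simpson, D. G. and Ying, Z. (2000). Infill asymptotics for a stochastic process model with measurement error. *Statist. Sinica* 10, 141–156.

Datta, A., Banerjee, S., Finley, A. O. and Gelfand, A. E. (2016). Hierarchical nearest-neighbor Gaussian process models for large geostatistical datasets. *J. Amer. Statist. Assoc.* 111, 800–812.

Finley, A. O., Datta, A., Cook, B. D., Morton, D. C., Andersen, H. E. and Banerjee, S. (2019). Efficient algorithms for Bayesian nearest neighbor Gaussian processes. *J. Comput. Graph. Statist.* 28, 401–414.

Guinness, J. (2018). Permutation and grouping methods for sharpening Gaussian process approximations. *Technometrics* 60, 415–429.

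Hangelbroek, T., Narcowich, F. J. and Ward, J. D. (2010). Kernel approximation on manifolds I: bounding the Lebesgue constant. *SIAM J. Math. Anal.* 42, 1732–1760.

Kang, M., Schäfer, F., Guinness, J. and Katzfuss, M. (2024). Asymptotic properties of Vecchia approximation for Gaussian processes. arXiv:2401.15813.

Katzfuss, M. and Guinness, J. (2021). A general framework for Vecchia approximations of Gaussian processes. *Statist. Sci.* 36, 124–141.

Li, C., Sun, S. and Zhu, Y. (2022). Fixed-domain posterior contraction rates for spatial Gaussian process model with nugget. arXiv:2207.10239.

Narcowich, F. J., Ward, J. D. and Wendland, H. (2005). Sobolev bounds on functions with scattered zeros, with applications to radial basis function surface fitting. *Math. Comp.* 74, 743–763.

Schäfer, F., Katzfuss, M. and Owhadi, H. (2021). Sparse Cholesky factorization by Kullback–Leibler minimization. *SIAM J. Sci. Comput.* 43, A2019–A2046.

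Stein, M. L. (1999). *Interpolation of Spatial Data: Some Theory for Kriging.* Springer.

Stein, M. L., Chi, Z. and Welty, L. J. (2004). Approximating likelihoods for large spatial data sets. *J. R. Stat. Soc. B* 66, 275–296.

Szabo, B. and Zhu, Y. (2024). Vecchia Gaussian processes: on probabilistic and statistical properties. arXiv:2410.10649.

Tang, W., Zhang, L. and Banerjee, S. (2021). On identifiability and consistency of the nugget in Gaussian spatial process models. *J. R. Stat. Soc. B* 83, 1044–1070.

Vecchia, A. V. (1988). Estimation and model identification for continuous spatial processes. *J. R. Stat. Soc. B* 50, 297–312.

Zhang, H. (2004). Inconsistent estimation and asymptotically equal interpolations in model-based geostatistics. *J. Amer. Statist. Assoc.* 99, 250–261.

Zhang, L., Tang, W. and Banerjee, S. (2024). Fixed-domain asymptotics under Vecchia's approximation of spatial process likelihoods. *Statist. Sinica* 34, 1863–1881. arXiv:2101.08861.
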